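\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\last}{\operatorname{last}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{An elementary approach to entropy games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akian, Gaubert, Grand-Cl\'ement and Guillaud proved that optimal policies of
an entropy game can be found in polynomial time if the minimizing player,
Despot, has a choice in only a fixed number of states. Their proof relies on
o-minimal geometry, stochastic games, non-linear Perron--Frobenius theory and
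an error analysis of a convex program. We give a short proof whose only
non-elementary ingredient is the polynomial time solvability of linear
inequalities. Letting $j\to\infty$ in the equation $F(x^j)=x^{j+1}$, where $F$
is the dynamic programming operator, shows at once that optimal policies exist,
that the value is bounded by linear certificates, and that it is an eigenvalue
of an integer matrix. Bisection and arc deletion then produce policies of both
players, optimal from every initial state.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropy games and their complexity}
In the entropy games of Asarin et al.~\cite{asarin}, two players, Despot and
Tribune, move a token on a graph together with a nondeterministic agent,
People. Despot tries to slow down the growth of the number of plays left open
to People, and Tribune tries to speed it up. Akian, Gaubert, Grand-Cl\'ement
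and Guillaud~\cite{aggg} refined the model by prescribing the initial state,
so that the value becomes a vector. Their main theorem,
\cite[Theorem~16]{aggg}, states that a pair of optimal policies can be computed
in polynomial time when the number of \emph{significant} states of Despot,
those in which he has several moves, is fixed.

Their proof has two parts. The first one shows that optimal policies exist. It
passes to a stochastic game with Kullback--Leibler payments, and invokes the
o-minimality of the real exponential field and a theorem of Mertens and Neyman.
The second one solves the games in which Despot has no choice. It reduces them
to irreducible games, bounds a non-linear eigenvector, builds a weak separation
oracle for a convex program involving $\exp$ and $\log$, and rounds an
approximate solution to a policy by a complementary slackness estimate.

\subsection{Contribution}
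We prove the same theorem (Corollary~\ref{cor-main}), with weights written in
binary and no irreducibility assumption, using none of these steps.

The argument rests on the equation $F(x^j)=x^{j+1}$, in which powers are taken
entrywise. It has a solution $x$ in a fixed cube for every integer $j\geq 1$.
Along a subsequence, $x$ tends to a vector $\lambda$, and the policies attaining
the extrema in $F(x^j)$ do not change. The entries of $x^j$ then split into
orders of magnitude, according to the entries of $\lambda$. The policy of Despot
never lets the token climb to a higher order, whereas Tribune loses almost
nothing by discarding the lower orders. These two observations give
Theorem~\ref{th-structure}: the policies are optimal, $\lambda$ is the value
vector, its entries are eigenvalues of integer matrices, and they can be compared
with a threshold by solving linear inequalities. Bisection then decides whether
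two games have the same values, and optimal policies are found by deleting arcs
while the values stay the same (Theorem~\ref{th-main}).

Apart from basic linear algebra and analysis, we use a single result.

\begin{theorem}[Khachiyan~\cite{khachiyan}]\label{th-lp}
The feasibility of a finite system of weak linear inequalities with rational
coefficients can be decided in time polynomial in its binary length.
\end{theorem}

We end this introduction with the origin of the ingredients. Our equation is the
discounted equation of~\cite{aggg}, with discount factor $j/(j+1)$, written
multiplicatively. Enumerating the policies of Despot, and separating the possible
values as algebraic numbers, are also ideas of~\cite{aggg}. Keeping a policy
that is optimal along a sequence of discount factors is a classical device,
see~\cite{blackwell}. Cavazos-Cadena and Hern\'andez-Hern\'andez proved the
convergence of discounted approximations for risk-sensitive decision processes
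with an arbitrary communication structure~\cite{ch11}, and they studied the same
limit for zero-sum games~\cite{ch19}; Section~\ref{sec-existence} follows this
vanishing discount method. State dependent growth rates in one-player problems
were analyzed by Rothblum and Whittle~\cite{rw}. Linear inequalities of
Collatz--Wielandt type are used in~\cite{asarin} to place games with a free
initial state in NP $\cap$ coNP; see also~\cite{blondel}. Recovering policies
from values by deleting arcs is the method of Zwick and Paterson for mean payoff
games~\cite{zp}. The later work of Allamigeon, Gaubert, Katz and
Skomra~\cite{agks} treats a different parameter, the rank, and it takes the
existence of optimal policies from~\cite{aggg}. What we add is that one
elementary limit supplies everything the algorithm needs, for all initial states
and both players simultaneously.

\section{Entropy games}\label{sec-games}

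We use the model of~\cite{aggg}. An \emph{entropy game} $\E$ is given by a finite
directed graph whose nodes are partitioned into the sets $D$, $T$ and $P$ of
states of Despot, Tribune and People. Its set of arcs $E$ is contained in
$(D\times T)\cup(T\times P)\cup(P\times D)$, and every node has a successor. Each
arc $(p,b)$ with $p\in P$ carries a positive integer weight $m_{pb}$, written in
binary. We put $m_{pb}=0$ if $(p,b)\notin E$, and
\[
n:=|D|,\qquad K:=\max_{p\in P}\sum_{b\in D}m_{pb},\qquad
m_p\cdot X:=\sum_{b\in D}m_{pb}X_b\quad(X\in\R^D).
\]
Vectors are compared entrywise, and $e$ is the vector of ones.

A \emph{strategy} of Despot selects a successor of the last node of every finite
path that starts in $D$ and ends in $D$. A strategy of Tribune does the same for
the paths ending in $T$. A \emph{policy} is a strategy that depends on the last
node only, and $\cP_D$ is the set of policies of Despot. Given strategies
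$\delta$ of Despot and $\tau$ of Tribune, and $d\in D$, let $H^k_d(\delta,\tau)$
be the set of paths
\[
h=(d_0,t_0,p_0,d_1,\dots,t_{k-1},p_{k-1},d_k),\qquad d_0=d,
\]
in which every $t_i$ is selected by $\delta$ and every $p_i$ by $\tau$, whereas
$d_{i+1}$ is an arbitrary successor of $p_i$. We write $\last(h):=d_k$ and
$w(h):=\prod_{i<k}m_{p_id_{i+1}}$. The payments made to Tribune, in horizon $k$
and in infinite horizon, are
\[
R^k_d(\delta,\tau):=\sum_{h\in H^k_d(\delta,\tau)}w(h),\qquad
R^\infty_d(\delta,\tau):=\limsup_{k\to\infty}R^k_d(\delta,\tau)^{1/k}.
\]
A pair of policies $(\delta^*,\tau^*)$ is \emph{optimal} if there is a vector
$V\in\R^D$ such that
\begin{equation}\label{e-saddle}
R^\infty_d(\delta^*,\tau)\leq V_d\leq R^\infty_d(\delta,\tau^*)
\qquad\text{for all $d\in D$ and all strategies $\delta,\tau$.}
\end{equation}
Then $V_d=\inf_\delta\sup_\tau R^\infty_d(\delta,\tau)$, so $V$ does not depend
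on the pair. It is the \emph{value vector} $V(\E)$. The \emph{dynamic programming
operator} of the game is the self-map of $\R_+^D$ given by
\[
F_a(X):=\min_{(a,t)\in E}\ \max_{(t,p)\in E}\ m_p\cdot X,\qquad a\in D.
\]

Once $d$, $\delta$ and $\tau$ are fixed, we say that a pair $(a,p)\in D\times P$
is \emph{played} if it appears as some $(d_i,p_i)$ in a path of some
$H^k_d(\delta,\tau)$. Payments will be bounded as follows.

\begin{lemma}\label{lem-compare}
Fix $d,\delta,\tau$, a vector $X\in\R_+^D$ and a number $\mu\geq0$. If
$m_p\cdot X\leq\mu X_a$ for every played pair $(a,p)$, then
\[
\sum_{h\in H^k_d(\delta,\tau)}w(h)X_{\last(h)}\leq\mu^kX_d
\qquad\text{for all }k\geq0.
\]
The same statement holds with these two inequalities reversed.
\end{lemma}
\begin{proof}
For $k=0$, the sum is $X_d$. After a path $h$ ending in $a$, the strategies
determine the next nodes $t$ and $p$. When $k$ increases by one, the term
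$w(h)X_a$ is therefore replaced by terms adding up to $w(h)\,m_p\cdot X$. The
result follows by induction.
\end{proof}

\section{Existence of optimal policies and of linear certificates}
\label{sec-existence}

\subsection{Linear certificates}
For $\delta\in\cP_D$ and $d\in D$, let $S(\delta,d)$ be the set of states of $D$
that can be reached from $d$, including $d$ itself, once the arcs of Despot not
used by $\delta$ are removed. For $\mu\in\R$, we denote by $L(\delta,d,\mu)$ the
following system of linear inequalities in the unknown $X\in\R^D$:
\[
X\geq e,\qquad 1+m_p\cdot X\leq\mu X_a
\quad\text{for all $a\in S(\delta,d)$ and all $p$ with $(\delta(a),p)\in E$.}
\]

\begin{lemma}\label{lem-cert}
If $L(\delta,d,\mu)$ is feasible, then $R^\infty_d(\delta,\tau)<\mu$ for every
strategy $\tau$ of Tribune.
\end{lemma}
\begin{proof}
Take a solution $X$ and set $\mu':=\mu-1/\|X\|_\infty$. Every played pair $(a,p)$
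has $a\in S(\delta,d)$ and $(\delta(a),p)\in E$, so that
$0\leq m_p\cdot X\leq\mu X_a-1\leq\mu'X_a$. Since $X\geq e$,
Lemma~\ref{lem-compare} gives $R^k_d(\delta,\tau)\leq(\mu')^kX_d$. Hence
$R^\infty_d(\delta,\tau)\leq\mu'<\mu$.
\end{proof}

\subsection{The vanishing discount limit}

\begin{theorem}\label{th-structure}
Every entropy game has an optimal pair of policies. Moreover, for all $d\in D$,
the value $V_d$ lies in $[1,K]$ and has the following properties.
\begin{enumerate}
\item[(i)] For all $\mu\in\R$, we have $V_d<\mu$ if and only if
$L(\delta,d,\mu)$ is feasible for some $\delta\in\cP_D$.
\item[(ii)] $V_d$ is an eigenvalue of a nonnegative integer matrix of order at
most $n$, with row sums at most $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the policies.}
Let $j\geq1$ be an integer, and take powers of vectors entrywise. The map
$x\mapsto F(x^j)^{1/(j+1)}$ is continuous and order preserving. It sends the cube
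$[1,K]^D$ to itself, because the sum of the entries of each $m_p$ lies in
$[1,K]$. Its iterates starting from $e$ are thus nondecreasing, and they converge
to a fixed point $x\in[1,K]^D$. Setting $y:=x^j$, we get
\[
F_a(y)=x_ay_a\qquad\text{for all }a\in D.
\]
Let $\tau^*(t)$ be a successor $p$ of $t$ maximizing $m_p\cdot y$, and let
$\delta^*(a)$ be a successor of $a$ attaining the minimum in $F_a(y)$. Then
\begin{align}
m_p\cdot y&\leq x_ay_a&&\text{whenever }(\delta^*(a),p)\in E,\label{e-up}\\
m_{\tau^*(t)}\cdot y&\geq x_ay_a&&\text{whenever }(a,t)\in E.\label{e-low}
\end{align}
All of $x,y,\delta^*,\tau^*$ depend on $j$. Since policies are finite in number
and the cube is compact, we may restrict $j$ to a subsequence along which
$(\delta^*,\tau^*)$ is constant and $x$ tends to some $\lambda\in[1,K]^D$. All
limits below are taken along this subsequence. As $y_b/y_a=(x_b/x_a)^j$,
\begin{equation}\label{e-orders}
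\lambda_b<\lambda_a\quad\Longrightarrow\quad y_b/y_a\to0 .
\end{equation}
We now fix $d\in D$.

\smallskip\noindent
\emph{Step 2: $L(\delta^*,d,\mu)$ is feasible for all $\mu>\lambda_d$.}
If $(\delta^*(a),p)$ and $(p,b)$ are arcs, then $m_{pb}\geq1$, so
$y_b\leq m_p\cdot y\leq Ky_a$ by~\eqref{e-up}. Hence $y_a/y_b$ does not tend to
$0$, and~\eqref{e-orders} shows that
\begin{equation}\label{e-mono}
\lambda_b\leq\lambda_a\qquad\text{whenever }(\delta^*(a),p)\in E
\text{ and }(p,b)\in E.
\end{equation}
It follows that $\lambda_a\leq\lambda_d<\mu$ for all $a\in S(\delta^*,d)$. Choose
$j$ so large that $x_a<\mu$ for all these $a$. By~\eqref{e-up}, we have
$m_p\cdot y<\mu y_a$ whenever $a\in S(\delta^*,d)$ and $(\delta^*(a),p)\in E$. So
a large enough multiple of $y$ solves $L(\delta^*,d,\mu)$.

\smallskip\noindent
\emph{Step 3: $R^\infty_d(\delta,\tau^*)\geq\lambda_d$ for every strategy
$\delta$ of Despot.}
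Let $0<\mu<\lambda_d$. Define $Z_a:=y_a$ if $\lambda_a\geq\lambda_d$, and
$Z_a:=0$ otherwise. If $(a,t)\in E$ and $\lambda_a\geq\lambda_d$,
then~\eqref{e-low} gives
\[
\frac{m_{\tau^*(t)}\cdot Z}{Z_a}\ \geq\
x_a-K\sum_{b:\,\lambda_b<\lambda_d}\frac{y_b}{y_a},
\]
and the right-hand side tends to $\lambda_a>\mu$ by~\eqref{e-orders}. So we can
fix $j$ such that $m_{\tau^*(t)}\cdot Z\geq\mu Z_a$ for all such arcs $(a,t)$.
This inequality is trivial on the other arcs of Despot, for which $Z_a=0$. By
Lemma~\ref{lem-compare},
\[
\|Z\|_\infty\,R^k_d(\delta,\tau^*)\geq\mu^kZ_d\qquad\text{for all }k .
\]
Since $Z_d>0$, we get $R^\infty_d(\delta,\tau^*)\geq\mu$, and we let $\mu$ tend to
$\lambda_d$.

\smallskip\noindent
\emph{Step 4: optimality and property (i).}
Step~2 and Lemma~\ref{lem-cert} give $R^\infty_d(\delta^*,\tau)\leq\lambda_d$ for
every strategy $\tau$. Together with Step~3, this is~\eqref{e-saddle} with
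$V=\lambda$. The ``only if'' part of~(i) is Step~2. Conversely, if
$L(\delta,d,\mu)$ is feasible, then $V_d\leq R^\infty_d(\delta,\tau^*)<\mu$ by
Lemma~\ref{lem-cert}.

\smallskip\noindent
\emph{Step 5: property (ii).}
Put $C:=\{a\in D:\lambda_a=\lambda_d\}$, $p(a):=\tau^*(\delta^*(a))$ and
$A:=(m_{p(a)b})_{a,b\in C}$, and let $y_C$ be the restriction of $y$ to $C$. Let
$a\in C$. By~\eqref{e-up} and~\eqref{e-low}, we have $m_{p(a)}\cdot y=x_ay_a$.
By~\eqref{e-mono} and~\eqref{e-orders}, the indices $b\notin C$ contribute
$o(y_a)$ to the left-hand side. Therefore $(Ay_C)_a=(\lambda_d+o(1))y_a$. Thus
$\|(A-\lambda_dI)y_C\|_\infty/\|y_C\|_\infty\to0$, which forces $A-\lambda_dI$ to
be singular.
\end{proof}

\begin{example}
The operator $F(X)=(X_1,\,X_1+2X_2)$ has no positive eigenvector. The equation of
Step~1 reads $x_1=1$ and $x_2^j(x_2-2)=1$, so $x$ tends to the value vector
$(1,2)$. For the second initial state, Step~3 replaces $y=(1,x_2^j)$ by
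$Z=(0,x_2^j)$, which satisfies $F(Z)=2Z$.
\end{example}

\begin{remark}
Steps 1 to 4 only need the weights to be at least $1$. Multiplying all the
weights by $c>0$ multiplies $R^k_d$ by $c^k$, so these steps cover arbitrary
positive real weights. Their bounds on $R^k_d$ are uniform in the strategy of the
opponent. Hence $\liminf$ may replace $\limsup$ in the payment, and $V_d$ is the
limit of the $k$th root of the value in horizon $k$. This recovers the existence
theorem~\cite[Theorem~10]{aggg}.
\end{remark}

\section{Polynomial time solvability when Despot has few choices}

The running time of our algorithm is linear in the number of policies of Despot.

\begin{theorem}\label{th-main}
An optimal pair of policies of an entropy game can be computed in time $|\cP_D|$
times a polynomial in $|E|+\log K$. The polynomial does not depend on the game.
\end{theorem}

If Despot has $s$ significant states, then $|\cP_D|\leq|T|^s$. So we obtain the
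main result of~\cite{aggg}, namely Theorem~16 there, and for $s=0$ its
Despot-free case, Theorem~15.

\begin{corollary}\label{cor-main}
For every fixed $s$, an optimal pair of policies can be computed in polynomial
time, in the Turing model, for the entropy games in which Despot has at most $s$
significant states.
\end{corollary}

\section{Proof of Theorem~\ref{th-main}}

A \emph{subgame} of $\E$ is obtained by deleting some arcs of Despot or of
Tribune, in such a way that every node keeps a successor. It has the same
parameters $n$ and $K$ as $\E$, and at most $|\cP_D|$ policies of Despot. We set
\[
N:=(2K)^{n^2}.
\]

\subsection{Separation of the values}
The next lemma is a matrix form of the usual Liouville argument.

\begin{lemma}\label{lem-sep}
Let $\alpha$ and $\beta$ be entries of the value vectors of two subgames of $\E$.
If $\lfloor N\alpha\rfloor=\lfloor N\beta\rfloor$, then $\alpha=\beta$.
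\end{lemma}
\begin{proof}
Let $A$ and $B$ be matrices given by Theorem~\ref{th-structure}(ii) for $\alpha$
and $\beta$. The integer matrix $A\otimes I-I\otimes B$ has order at most $n^2$.
Its eigenvalues are the differences between an eigenvalue of $A$ and one of $B$,
so they have modulus at most $2K$. Suppose that $\alpha-\beta$, which is one of
them, is nonzero. The product of the nonzero eigenvalues, counted with
multiplicities, is up to sign a nonzero coefficient of the characteristic
polynomial, so its modulus is at least $1$. Hence
$|\alpha-\beta|\,(2K)^{n^2-1}\geq1$, and $|N\alpha-N\beta|>1$.
\end{proof}

\subsection{Comparison of subgames by bisection}

\begin{lemma}\label{lem-test}
Given a subgame $\E'$ of $\E$, one can decide whether $V(\E')=V(\E)$ in time
$|\cP_D|$ times a polynomial in $|E|+\log K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-sep}, it is enough to compute the integers
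$\lfloor NV_d\rfloor$, $d\in D$, in each of the two games. Such an integer is the
largest $i\in\{0,\dots,NK\}$ for which the inequality $V_d<i/N$ fails, so
bisection finds it after $O(n^2\log(2K))$ tests of this inequality. By
Theorem~\ref{th-structure}(i), a test amounts to checking the feasibility of
$L(\delta,d,i/N)$ for at most $|\cP_D|$ policies $\delta$. Each system is built by
a graph search. It has $n$ unknowns and at most $n(|P|+1)$ inequalities, with
rational coefficients of $O(n^2\log(2K))$ bits. We conclude by
Theorem~\ref{th-lp}.
\end{proof}

\subsection{Synthesis of optimal policies by arc deletion}
We begin with Tribune. Start from $\E':=\E$, and treat the states $t\in T$ one
after the other. For each arc $(t,p)$, form the subgame of $\E'$ in which this is
the only arc leaving $t$. Using Lemma~\ref{lem-test}, select one of these subgames
with value vector $V(\E)$, and let it be the new $\E'$.

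Such a subgame always exists. Indeed, $V(\E')=V(\E)$ by induction, and $\E'$ has
an optimal pair $(\delta',\tau')$ by Theorem~\ref{th-structure}. If we keep the
arc $(t,\tau'(t))$, both policies remain available. They still
satisfy~\eqref{e-saddle} with the same vector $V$, because we have only removed
strategies of Tribune.

At the end, Tribune has a single policy $\hat\tau$ in $\E'$, which must then be
part of an optimal pair of $\E'$. No arc of Despot was deleted, so every strategy
$\delta$ of Despot in $\E$ can be used in $\E'$, with the same payment against
$\hat\tau$. Thus $R^\infty_d(\delta,\hat\tau)\geq V_d(\E)$ for all $d$ and all
$\delta$.

Now start again from $\E$, and apply the same procedure to the states of $D$. By
the same argument, with the players exchanged, it returns a policy $\hat\delta$
such that $R^\infty_d(\hat\delta,\tau)\leq V_d(\E)$ for all $d$ and all $\tau$. So
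$(\hat\delta,\hat\tau)$ is optimal. The two runs together use
Lemma~\ref{lem-test} at most $|E|$ times. This proves Theorem~\ref{th-main}.
\qed

\begin{remark}
The last step of the proof in~\cite{aggg} makes explicit the policy of Despot
only. One cannot in general complete it by an arbitrary best reply of Tribune.
For instance, if $n=1$ and $F(X)=\min(2X,\max(X,3X))$, the value is $2$. Both
policies of Tribune are best replies to the optimal policy of Despot, but only
the one choosing $3X$ is optimal. Arc deletion avoids this difficulty, which is
studied for mean payoff games by Dorfman and Zwick~\cite{dz}.
\end{remark}

\section{Concluding remarks}
The equation $F(x^j)=x^{j+1}$ serves only in the proof of
Theorem~\ref{th-structure}. The algorithm never solves it, and it works with
rational numbers throughout. The restriction on Despot is needed at a single
place, the enumeration of $\cP_D$ in Lemma~\ref{lem-test}. In the variables
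$\log x$, our equation asks for the fixed point of a sup-norm contraction. Recent
preprints announce quasipolynomial~\cite{sf} and polynomial~\cite{lxf} algorithms
to approximate such fixed points, the latter by adapting a construction due to
OpenAI. Combining these much more involved algorithms with a quantitative form of
Steps~2 and~3 is a natural way to try to remove the restriction. We do not pursue
this here, and our proof does not depend on them.

\end{document}
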